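\documentclass[a4paper]{amsproc}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exm}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ddim}{ddim}
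\DeclareMathOperator{\dind}{dind}

\title[Killing magnetic flows on symmetric spaces]{A Lax representation and integrability of Killing magnetic flows on all compact symmetric spaces and on homogeneous bundles over them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a charged particle whose magnetic potential is dual to a Killing vector field. On a round sphere this is the motion in a constant ambient magnetic field. We give a Lax representation and prove Liouville integrability, by integrals polynomial in momenta, for every compact symmetric space $G/K$ and every Killing field. The system can be lifted to any homogeneous bundle $G/H\to G/K$ and coupled to an invariant magnetic field, and it remains completely integrable in the non-commutative sense.
\end{abstract}

\maketitle

\section{Introduction. The equations of motion}

Let a particle of unit mass move on a Riemannian manifold $M$ in the magnetic field $d\xi^\flat$, where $\xi^\flat$ is the one-form dual to a Killing vector field $\xi$. If $M\subset\R^n(\gamma)$ is an orbit of a compact group $G\subset SO(n)$ and $\xi=-\frac s2\kappa$ lies in the Lie algebra of $G$, then $\xi^\flat=\langle\xi\gamma,d\gamma\rangle$, and $d\xi^\flat$ is the restriction of the constant field $s\sum_{i<j}\kappa_{ij}\,d\gamma_i\wedge d\gamma_j$. For $M=S^{n-1}$ all constant fields are obtained in this way.

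We work in the following setting. Let $G$ be a compact connected Lie group with an involutive automorphism $\sigma$, let $K$ be an open subgroup of the fixed point group of $\sigma$, and let $H\subset K$ be any closed subgroup. Fix a scalar product on $\fg$ invariant under $\Ad_G$ and $\sigma$. We have orthogonal decompositions
\[
\fg=\fk\oplus\fm,\qquad \fk=\fh\oplus\fv,
\]
and we denote the corresponding components by subscripts. Every compact Riemannian symmetric space, with all its Killing fields, arises as $G/K$, where $G$ is the identity component of the isometry group.

The configuration space is $Q=G/H$, so that $T^*Q=\{(g,p)\in G\times(\fm\oplus\fv)\}/H$. Take an arbitrary $\xi\in\fg$, an $\Ad_H$-invariant $\varepsilon\in\fh$, and a number $c\ge0$. Put $X=\Ad_{g^{-1}}\xi$ and $\theta=g^{-1}d g$. The Hamiltonian and the magnetic field are
\begin{equation}\label{system}
\mathcal H=\frac12|p_\fm|^2+\frac c2|p_\fv|^2,\qquad
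\mathbf f=d\langle X_\fm,\theta\rangle+d\langle\varepsilon,\theta\rangle .
\end{equation}
Both terms of $\mathbf f$ descend to $Q$. The first is the pull-back of $d\xi^\flat$ from $G/K$. The second is $G$-invariant and need not be exact on $Q$. The value $c=1$ gives the normal metric, and $c=0$ gives the sub-Riemannian Hamiltonian of the horizontal distribution. For $H=K$ and $\varepsilon=0$ we get the problem of the first paragraph on $M=G/K$.

Set
\[
P=p+X_\fm+\varepsilon .
\]
The twisted symplectic form $\omega+\mathbf f$ lifts to $d\langle P,\theta\rangle$, which is the canonical form of $T^*G=G\times\fg$. Hence $(T^*Q,\omega+\mathbf f)$ is the reduced space $\{(g,P)\mid P_\fh=\varepsilon\}/H$, and Poisson brackets of right $H$-invariant functions may be computed on $T^*G$. There a function $F(X,P)$ with partial gradients $F_X,F_P$ generates the flow
\begin{equation}\label{ham}
\dot g=gF_P,\qquad \dot X=[X,F_P],\qquad \dot P=[P,F_P]+[X,F_X].
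\end{equation}
We extend $\mathcal H$ to $T^*G$ as $\frac12|P_\fm-X_\fm|^2+\frac c2(|P_\fk|^2-|\varepsilon|^2)$. The magnetic flow is then the reduction of the system
\begin{equation}\label{motion}
\dot g=g(p_\fm+cP_\fk),\qquad \dot P=[P,p_\fm+cP_\fk]-[X,p_\fm],\qquad p_\fm=P_\fm-X_\fm .
\end{equation}

On spheres, these flows were derived from a nonholonomic rolling problem by Dragovi\'c, Gaji\'c, and Jovanovi\'c \cite{DGJ2023}. They proved integrability on $S^{n-1}$ for $n\le6$ in \cite{DGJ2025} and, by a Lax representation, for all $n$ in \cite{DGJ}. An independent proof is due to Bolsinov, Konyaev, and Matveev \cite{BKM}. General Killing magnetic systems and their Noether integrals are studied in \cite{ABM,DMS}. For invariant magnetic fields, which correspond to $\xi=0$, see \cite{E,BJ2008,J,JM}.

Here we pass from spheres to all compact symmetric spaces and to the bundles $G/H\to G/K$, with no genericity assumption on $\xi$ or $\varepsilon$. We give a Lax representation (Theorem \ref{th:lax}). We prove Liouville integrability by polynomial integrals on symmetric spaces, Stiefel varieties and some other bundles (Theorem \ref{th:liouville}), and non-commutative integrability for every $H$ (Theorem \ref{th:nc}). The dimensions of the invariant tori found in \cite{DGJ} are the case $k=1$ of a formula for Grassmannians of $k$-planes (Corollary \ref{cor:grass}). On round spheres of odd dimension we also obtain integrable fields which are not constant (Example \ref{ex:hopf}).

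For $H=K$ and $\varepsilon=0$, the function $\mathcal H$ differs by a Noether integral from $\frac12|P|^2+\frac12|X_\fm|^2$. On a sphere this is the reduction to the Neumann system used in \cite{BKM}. Saksida \cite{S} constructed integrable Neumann systems on all Riemannian symmetric spaces by degenerating Hitchin systems, and we claim no priority for this potential system with generic $\xi$. In the same case our Lax matrix is a reduction of the Lax pair of the sigma model \cite{Po,EF}. In general it is of twisted loop algebra, or cyclotomic Gaudin, type \cite{RS,VY}, so the involutivity of its invariants is to be expected.

The main point is therefore completeness. The Lax matrix may be a singular element of $\fg$ for all values of the spectral parameter, which obstructs the usual count of independent integrals. Instead of counting them, we compute the symplectic form on an arbitrary isospectral set (Proposition \ref{pr:key}). The computation adapts two known ideas: Ginzburg's reduction to a Borel subalgebra \cite{G} (see also \cite{BKV}), and the residue calculus for symplectic forms of Krichever and Phong \cite{KP}.

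\section{A Lax representation and Liouville integrability}

The momentum map $\Phi=\Ad_gP$ of the left action of $G$ on $T^*G$ descends to $T^*Q$. For the sphere it is, up to sign, the map $\Phi_s^{so(n)}$ of \cite{DGJ}. Let $\fg_\xi$ be the centralizer of $\xi$ in $\fg$, let $G_\xi$ be the corresponding connected subgroup, and put
\[
J=\pr_{\fg_\xi}\Phi .
\]
Let $\mathcal I$ be the algebra of $\Ad_H$-invariant polynomials in $p_\fv=P_\fv$. It is closed under the Poisson bracket of $T^*Q$.

\begin{prop}[The Noether integrals]\label{pr:noether}
The components of $J$ have the Lie--Poisson brackets of $\fg_\xi$ and commute with every function $F(X,P)$. In particular, they commute with $\mathcal H$ and with $\mathcal I$.
\end{prop}

\begin{proof}
The map $J$ is the momentum map of $G_\xi$. By \eqref{ham} we have $\dot\Phi=[\xi,\Ad_gF_X]$, which is orthogonal to $\fg_\xi$.
\end{proof}

\begin{thm}\label{th:lax}
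Let
\begin{equation}\label{LA}
L(\lambda)=X_\fk+\lambda X_\fm+\frac{\lambda^2-1}{2}\big(P_\fk+\lambda^{-1}p_\fm\big),\qquad
A(\lambda)=cP_\fk+\lambda^{-1}p_\fm .
\end{equation}
Every solution of \eqref{motion} satisfies $\dot L(\lambda)=[L(\lambda),A(\lambda)]$.
\end{thm}

\begin{proof}
Consider the space $\mathcal V=\lambda^{-1}\fm\oplus\fk\oplus\lambda\fm\oplus\lambda^2\fk$. The map $l\mapsto(l(1),l'(1))$ is a linear isomorphism $\mathcal V\to\fg\times\fg$. We have $L\in\mathcal V$ and
\begin{equation}\label{jet}
L(1)=X,\qquad L'(1)=P,\qquad L(-\lambda)=\sigma L(\lambda).
\end{equation}
Therefore the flow \eqref{ham} satisfies $\dot L=[L,B]$ for any rational $B(\lambda)$ such that
\begin{equation}\label{crit}
B(1)=F_P,\qquad B'(1)=F_X,\qquad [L,B]\in\mathcal V .
\end{equation}
Indeed, both sides then lie in $\mathcal V$ and have the same value and derivative at $\lambda=1$. For $F=\mathcal H$ the matrix $B=A$ satisfies \eqref{crit}, since the coefficient of $\lambda^{-2}$ in $[L,A]$ is $-\frac12[p_\fm,p_\fm]=0$.
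\end{proof}

The Lax matrices of \cite{DGJ} contain the matrix square of the field. The matrix \eqref{LA} is linear in $\xi$ and takes values in $\fg$, so it makes sense for every $G$.

Let $\mathcal S$ be the algebra generated by the coefficients of the Laurent polynomials $f(L(\lambda))$, $f\in\R[\fg]^G$. Its elements are right $K$-invariant, so they are analytic functions on $T^*Q$, polynomial in momenta. The coefficients of $\lambda^{-2}$ and $\lambda^4$ in $|L(\lambda)|^2$ are $\frac14|p_\fm|^2$ and $\frac14|P_\fk|^2$. Hence $\mathcal H\in\mathcal S$.

\begin{thm}\label{th:inv}
The functions from $\mathcal S$ commute with each other, with the components of $J$, and with $\mathcal I$.
\end{thm}

\begin{proof}
It suffices to consider $F=f(L(\mu))$ with real $\mu\ne0,\pm1$. Put $Y=\nabla f(L(\mu))$, so that $[L(\mu),Y]=0$. Since
\[
L(\mu)=X_\fk+\frac{\mu^2+1}{2\mu}X_\fm+\frac{\mu^2-1}{2\mu}(\mu P_\fk+P_\fm),
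\]
we have $F_X=Y_\fk+\frac{\mu^2+1}{2\mu}Y_\fm$ and $F_P=\frac{\mu^2-1}{2\mu}(\mu Y_\fk+Y_\fm)$. Set
\[
B(\lambda)=\frac{(\mu^2-1)^2}{2\mu}\cdot\frac{\mu Y_\fk+\lambda Y_\fm}{\mu^2-\lambda^2}.
\]
Then $B(1)=F_P$, $B'(1)=F_X$, and $B(-\lambda)=\sigma B(\lambda)$. The commutator $[L,B]$ has no pole at $\mu$, because $[L(\mu),Y]=0$, and by symmetry it has none at $-\mu$. It is $O(\lambda^{-1})$ at zero and $O(\lambda)$ at infinity. So it lies in $\mathcal V$ and has no term in $\lambda^2$.

By \eqref{crit}, the flow of $F$ satisfies $\dot L=[L,B]$. It preserves all invariants of $L(\lambda)$, and it preserves the coefficient $P_\fk/2$ of $\lambda^2$. It preserves $J$ by Proposition \ref{pr:noether}.
\end{proof}

We turn to completeness. Let $W$ be an open ball with coordinates $w_i$, and put $\partial_i=\partial/\partial w_i$. Let $\FF$ be the field of fractions of the ring of complex-valued real-analytic functions on $W$. The elements of $\FF$ annihilated by all $\partial_i$ are the complex numbers. Let $\KK$ be one of the fields $\FF$, $\FF(\lambda)$, $\FF((t))$, with $\partial_i$ and the differential $d$ acting on the coefficients. Let $\fa$ be a compact Lie algebra with an invariant scalar product, or $gl(m)$ with the trace form.

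We call $N\in\fa\otimes\KK$ \emph{isospectral} if $\ad N$ is semisimple and $\partial_iN=[u_i,N]$ for some $u_i\in\fa\otimes\KK$. For such $N$ define
\[
\Theta[N]=\sum_{i<j}\langle N,[u_i,u_j]\rangle\,dw_i\wedge dw_j .
\]
This form does not depend on the choice of the $u_i$, because
\[
\langle N,[u_i,u_j]\rangle=-\langle\partial_iN,u_j\rangle=\langle\partial_jN,u_i\rangle .
\]
Clearly $\Theta[bN]=b\,\Theta[N]$ for a scalar $b$ independent of $w$.

Realize $\fa$ by matrices. Let $a$ be an invertible matrix over $\KK$ such that $\Ad_a$ preserves $\fa\otimes\KK$ and its bilinear form, and $a_i=a^{-1}\partial_ia\in\fa\otimes\KK$. Then $\Ad_aN$ is isospectral and
\begin{equation}\label{gauge}
\Theta[\Ad_aN]=\Theta[N]-d\langle N,a^{-1}da\rangle .
\end{equation}
Indeed, $\partial_i(\Ad_aN)=\Ad_a[u_i+a_i,N]$, and the identity $\partial_ia_j-\partial_ja_i=-[a_i,a_j]$ gives
\begin{align*}
\langle N,[u_i+a_i,u_j+a_j]-[u_i,u_j]\rangle
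&=-\langle\partial_iN,a_j\rangle+\langle\partial_jN,a_i\rangle+\langle N,[a_i,a_j]\rangle\\
&=-\partial_i\langle N,a_j\rangle+\partial_j\langle N,a_i\rangle .
\end{align*}

\begin{lem}\label{lem:rat}
Let $\fa$ be compact, and let $N(w,\lambda)$ be a Laurent polynomial in $\lambda$ whose coefficients are analytic maps $W\to\fa$. Suppose that for each real $\lambda\ne0$ the map $N(\cdot,\lambda)$ takes values in one adjoint orbit. Then $N$ is isospectral over $\FF(\lambda)$, and $b^2\,\Theta[N]$ is a Laurent polynomial in $\lambda$ for some non-zero $b\in\R[\lambda,\lambda^{-1}]$. If $N$ does not depend on $\lambda$, then it is isospectral over $\FF$, and $\Theta[N]$ is the pull-back of the Kirillov--Kostant form of the orbit.
\end{lem}

\begin{proof}
The characteristic polynomial of $\ad N$ does not depend on $w$, and zero is one of its roots. Let $q\in\R[\lambda,\lambda^{-1}][x]$ be the product of its distinct monic irreducible factors. Then $q=x(b+x\,r(x))$, where $0\ne b\in\R[\lambda,\lambda^{-1}]$.

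For real $w$ and $\lambda$ the operator $\ad N$ is skew-symmetric, hence diagonalizable over $\CC$. So $q(\ad N)=0$ identically, and $\ad N$ is semisimple over $\FF(\lambda)$. At every real point, $\partial_iN$ is tangent to the orbit and so lies in the image of $\ad N$. Therefore $(b+\ad N\circ r(\ad N))\,\partial_iN=0$, and we can take $u_i=b^{-1}r(\ad N)\,\partial_iN$. All the assertions follow.
\end{proof}

The next lemma shows that the apparent poles of $\Theta[N]$ cancel, however singular $N$ becomes at them.

\begin{lem}\label{lem:reg}
Let $\fa$ be compact, and let $N\in\fa\otimes\FF[[t]]$ be isospectral over $\FF((t))$. Then $\Theta[N]$ has no pole at $t=0$. If, in addition, $N(0)$ is isospectral over $\FF$, then $\Theta[N]\vert_{t=0}=\Theta[N(0)]$.
\end{lem}

\begin{proof}
The center of $\fa$ does not contribute to $\Theta[N]$, and on each simple ideal the scalar product is a multiple of the Killing form. Applying the adjoint representations of these ideals, we reduce the claim to a semisimple $m\times m$ matrix $N$ and the trace form.

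First let $T$ be an isospectral upper triangular matrix whose diagonal does not depend on $w$. We claim that $\Theta[T]=0$. Let $\fn$ be the space of strictly upper triangular matrices. Then $\partial_iT$ lies in $\fn$ and in the image of $\ad T$. Since $\ad T$ is semisimple and preserves $\fn$, the intersection of these two spaces is $[T,\fn]$. So the $u_i$ can be chosen in $\fn$, and then $\tr(T[u_i,u_j])=0$.

Now $\partial_i\tr N^k=0$ for all $k$, so the characteristic polynomial of $N$ has coefficients in $\CC[[t]]$. By the Puiseux theorem its roots lie in $\CC[[\tau]]$, where $t=\tau^e$ for some $e\ge1$. Thus $N$ preserves a complete flag in $\FF((\tau))^m$. The ring $\FF[[\tau]]$ is a principal ideal domain, so the intersections of this flag with $\FF[[\tau]]^m$ are direct summands. An adapted basis gives
\[
N=aTa^{-1},\qquad a\in GL(m,\FF[[\tau]]),
\]
where $T$ is upper triangular with diagonal entries in $\CC[[\tau]]$. By \eqref{gauge} and the claim,
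\[
\Theta[N]=-d\tr(Ta^{-1}da),
\]
and the right-hand side has no pole. If $N(0)$ is isospectral, the same reasoning applied to $N(0)=a(0)T(0)a(0)^{-1}$ shows that $\Theta[N(0)]$ is the value of the right-hand side at $\tau=0$.
\end{proof}

\begin{prop}\label{pr:key}
Let $(g,P)\colon W\to T^*G$ be an analytic map along which all functions from $\mathcal S$ are constant, $J$ stays in one $G_\xi$-orbit, and $P_\fk$ stays in one $K$-orbit. Then the pull-back of the symplectic form is
\begin{equation}\label{key}
d\langle P,\theta\rangle=\Theta[P_\fk]-\Theta[J].
\end{equation}
\end{prop}

\begin{proof}
Invariant polynomials separate the orbits of a compact group, so Lemma \ref{lem:rat} applies to $L$. It also applies to $P_\fk$ and to $J$.

\emph{Step 1: the form $\Theta[L]$.} By Lemma \ref{lem:rat}, $\Theta[L]$ is rational in $\lambda$, and its possible poles are points of $\CC\cup\{\infty\}$ independent of $w$. By \eqref{jet} it is even in $\lambda$. We apply Lemma \ref{lem:reg} three times.
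\begin{itemize}
\item With $t=\lambda-\lambda_0$ and $N=L$, it shows that there is no pole at any $\lambda_0\in\CC\setminus\{0\}$.
\item With $t=\lambda$ and $N=tL$, it shows that the pole at zero is at most simple. By evenness there is no pole at zero.
\item With $t=\lambda^{-1}$ and $N=t^2L$, it shows that $\lambda^{-2}\Theta[L]$ takes the value $\Theta[P_\fk/2]$ at infinity.
\end{itemize}
Hence $\Theta[L]=\Theta_0+\frac12\lambda^2\,\Theta[P_\fk]$, where $\Theta_0$ does not depend on $\lambda$.

From now on let $t=\lambda-1$ and $\tilde L=\Ad_gL$. By \eqref{gauge} we have $\Theta[\tilde L]=\Theta[L]-d\langle L,\theta\rangle$, and $L=X+tP+O(t^2)$ by \eqref{jet}. So the coefficient of $t$ in $\Theta[\tilde L]$ is
\begin{equation}\label{coef}
\Theta[P_\fk]-d\langle P,\theta\rangle .
\end{equation}

\emph{Step 2: a second computation of this coefficient.} We have $\tilde L=\xi+t\Phi+O(t^2)$. There is a series $y=y_1t+y_2t^2+\cdots$ with $y_k\in\fg_\xi^\perp\otimes\FF$ such that
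\[
\Ad_{\exp(-y)}\tilde L=\xi+tN,\qquad N\in\fg_\xi\otimes\FF[[t]],\qquad N(0)=J .
\]
Indeed, the coefficient of $t^k$ on the left is $[\xi,y_k]$ plus terms determined by $\tilde L$ and $y_1,\dots,y_{k-1}$. Since $\ad\xi$ is invertible on $\fg_\xi^\perp$, we can choose $y_k$ to cancel the component in $\fg_\xi^\perp$.

The element $\xi+tN$ is isospectral. Its adjoint operator preserves $\fg_\xi$ and $\fg_\xi^\perp$, with scalars extended to $\FF((t))$, and equals $t\ad N$ on the former. So the $u_i$ may be replaced by their projections to $\fg_\xi$, and $N$ is isospectral for the algebra $\fg_\xi$. As $\xi$ is orthogonal to $[\fg_\xi,\fg_\xi]$, Lemma \ref{lem:reg} gives
\[
\Theta[\xi+tN]=t\,\Theta[N]=t\,\Theta[J]+O(t^2).
\]
For $a=\exp y$ we have $\langle\xi+tN,a^{-1}da\rangle=d\langle\xi,y\rangle+O(t^2)$, and the differential of this one-form is $O(t^2)$. By \eqref{gauge}, $\Theta[\tilde L]=t\,\Theta[J]+O(t^2)$. Comparison with \eqref{coef} proves \eqref{key}.
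\end{proof}

We apply \eqref{key} as follows. A family of analytic functions on $T^*Q$ has maximal rank on an open dense set. There its common level sets are analytic submanifolds, which we call its \emph{leaves}. Locally a leaf lifts to an analytic map $W\to\{P_\fh=\varepsilon\}$, and $d\langle P,\theta\rangle$ is then the restriction of $\omega+\mathbf f$ to the leaf. Moreover,
\begin{equation}\label{fibre}
\Theta[P_\fk]=0\quad\text{if all functions from $\mathcal I$ are constant on the leaf.}
\end{equation}
Indeed, $P_\fk=\varepsilon+p_\fv$ then stays in one $H$-orbit. So we may take $u_i\in\fh$, and $\langle P_\fk,[u_i,u_j]\rangle=\langle\varepsilon,[u_i,u_j]\rangle=0$.

We also need the argument shift method \cite{MF1}. For a compact Lie algebra $\fa$, fix a regular element $\eta\in\fa$, and let $\mathcal B(\fa)$ consist of the polynomials $x\mapsto f(x+\mu\eta)$, where $\mu\in\R$ and $f$ is invariant. They commute in the Lie--Poisson bracket. On \emph{every} adjoint orbit $\mathcal O\subset\fa$ there are $\frac12\dim\mathcal O$ independent functions among them. This is \cite[Theorem 2.4]{PY} for the semisimple complex orbit in which $\mathcal O$ is Zariski dense.

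\begin{thm}\label{th:liouville}
Suppose that $H$ is normal in $K$ or that $[\fv,\fv]\subset\fh$. Then, for all $\xi$, $\varepsilon$ and $c$, the magnetic flow \eqref{system} is Liouville integrable by analytic integrals polynomial in momenta. In particular, this holds for the field $d\xi^\flat$ on every compact Riemannian symmetric space, for every Killing vector field $\xi$.
\end{thm}

\begin{proof}
We first choose a commutative family $\mathcal I_0\subset\mathcal I$.

If $H$ is normal in $K$, then $\fv$ is an ideal of $\fk$. For $h\in H$ and $v\in\fv$ we have $\Ad_hv-v\in\fh\cap\fv=0$, so $\mathcal I$ contains all polynomials in $p_\fv$. We put $\mathcal I_0=\mathcal B(\fv)\circ p_\fv$.

If $[\fv,\fv]\subset\fh$, we put $\mathcal I_0=\mathcal I$. For $f\in\mathcal I$, the element $[\nabla f(p_\fv),p_\fv]$ lies in $\fh$ and is orthogonal to $\fh$, so it vanishes. For the symmetric pair $(\fk,\fh)$, the centralizer in $\fv$ of a generic element of $\fv$ is abelian. Hence $\{f_1,f_2\}=-\langle P_\fk,[\nabla f_1,\nabla f_2]\rangle=0$ for $f_1,f_2\in\mathcal I$.

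In both cases the family
\[
\mathcal C=\mathcal S\cup(\mathcal B(\fg_\xi)\circ J)\cup\mathcal I_0
\]
contains $\mathcal H$, and it is commutative by Proposition \ref{pr:noether} and Theorem \ref{th:inv}. Since $\mathcal B(\fa)$ contains the invariants of $\fa$, Proposition \ref{pr:key} applies to the leaves of $\mathcal C$.

Call a point of $\fa$ good if the common kernel of the differentials of $\mathcal B(\fa)$ meets the tangent space of its orbit in a Lagrangian subspace. Good points are dense in every orbit. The left action of $G_\xi$ moves $J$ over its orbit and fixes $p_\fv$. In the first case, the right action of $\exp\fv$ moves $p_\fv$ over its orbit and fixes $J$. So the points of $T^*Q$ at which $J$ is good, and in the first case $p_\fv$ is good as well, are dense. Choose such a point $x$ at which $\mathcal C$ has maximal rank.

On the tangent space at $x$ to the leaf of $\mathcal C$ we have $\Theta[J]=0$. We also have $\Theta[P_\fk]=0$ there: in the first case because $\Theta[P_\fk]=\Theta[p_\fv]$, and in the second case by \eqref{fibre}. By \eqref{key} this tangent space is isotropic, so the rank of $\mathcal C$ at $x$ is at least $\dim Q$. Thus $\mathcal C$ contains $\dim Q$ functions independent at $x$. By analyticity they are independent almost everywhere.
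\end{proof}

For $H=K$ and regular $\xi$, the algebra $\fg_\xi$ is abelian. In that case the commuting integrals are simply the spectral invariants of $L(\lambda)$ and the linear Noether integrals.

\begin{exm}
For $H=K$, Theorem \ref{th:liouville} covers the complex and quaternionic projective spaces, the Cayley plane, all Grassmannians, and all compact Lie groups with bi-invariant metrics. On an irreducible Hermitian symmetric space of compact type, the term with $\varepsilon$ adds an arbitrary multiple of the K\"ahler form to $d\xi^\flat$. The real, complex and quaternionic Stiefel varieties, fibered over Grassmannians, are examples with $H$ normal in $K$.
\end{exm}

\begin{exm}\label{ex:hopf}
Let $G=U(\ell)$, $K=U(1)\times U(\ell-1)$, and $H=U(\ell-1)$, where $\ell\ge2$, with the scalar product $-\frac12\tr(xy)$. Then $Q=S^{2\ell-1}\subset\CC^\ell$. The metric is round for $c=\frac12$, and the other values $c>0$ give the Berger metrics. For $\xi=\sqrt{-1}\diag(b_1,\dots,b_\ell)$ and $\varepsilon=-2b_0\sqrt{-1}\diag(0,1,\dots,1)$ we get
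\[
\mathbf f=d\sum_{j=1}^\ell\Big(b_0+b_j-\sum_{k=1}^\ell b_k|z_k|^2\Big)\operatorname{Im}(\bar z_j\,dz_j).
\]
These flows are Liouville integrable for all real $b_0,\dots,b_\ell$. The Hopf vector field lies in the kernel of $\mathbf f$, and the only constant fields with this property are the multiples of the standard symplectic form of $\CC^\ell$. So $\mathbf f$ is the restriction of a constant field only if $b_1=\dots=b_\ell$.
\end{exm}

\section{Non-commutative integrability}

Now let $H\subset K$ be arbitrary, and let $\mathcal F$ be the algebra generated by $\mathcal S$, $\mathcal I$, and the components of $J$. By Proposition \ref{pr:noether} and Theorem \ref{th:inv}, it is a Poisson algebra of first integrals. As usual, $\ddim\mathcal F$ is the number of independent functions in $\mathcal F$, and $\dind\mathcal F$ is the generic corank of the matrix of their brackets. If $\ddim\mathcal F+\dind\mathcal F=\dim T^*Q$ and the level sets are compact, then the phase space is almost everywhere foliated by invariant isotropic tori of dimension $\dind\mathcal F$, with quasi-periodic motion on them \cite{N,MF2,BJ2003}.

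Let $d_1$ be the maximal dimension of a $G_\xi$-orbit in $J(T^*Q)$, and let $d_2$ be the maximal rank of the matrix of brackets of functions from $\mathcal I$. The number $d_2$ depends only on $K$, $H$ and $\varepsilon$, and it is zero for $H=K$.

\begin{thm}\label{th:nc}
For every closed subgroup $H\subset K$ and all $\xi$, $\varepsilon$ and $c$, the magnetic flow \eqref{system} on $T^*(G/H)$ is completely integrable in the non-commutative sense, by means of the algebra $\mathcal F$ of integrals polynomial in momenta. The generic invariant isotropic tori defined by $\mathcal F$ have dimension
\[
\delta=\dim G/H-\tfrac12(d_1+d_2).
\]
\end{thm}

\begin{proof}
On a leaf of $\mathcal F$ the map $J$ is constant and \eqref{fibre} holds. By \eqref{key} the leaf is isotropic. The Hamiltonian vector fields of $\mathcal F$ span the skew-orthogonal complement of the tangent space to the leaf. So the kernel of the symplectic form on their span is this tangent space, and $\dind\mathcal F=2\dim Q-\ddim\mathcal F$. The level sets are compact, since $|p_\fm|^2$ and $|p_\fv|^2$ belong to $\mathcal F$.

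The algebra $\mathcal S$ is central in $\mathcal F$, and $J$ commutes with $\mathcal I$. Hence the matrix of brackets is block diagonal, of generic rank $d_1+d_2$. This means that $\ddim\mathcal F-\dind\mathcal F=d_1+d_2$, and the formula for $\delta$ follows.
\end{proof}

\begin{rem}[Commutative integrability]
Non-commutative integrability implies Liouville integrability by smooth integrals \cite{BJ2003}. So the assumption on $H$ in Theorem \ref{th:liouville} is used only to make the commuting integrals polynomial in momenta.
\end{rem}

Finally, we compute $\delta$ for the Grassmannian $SO(n)/(SO(k)\times SO(n-k))$ of oriented $k$-planes in $\R^n$, where $2k\le n$, $H=K$ and $\varepsilon=0$. Let $r_1,\dots,r_\rho$ be the multiplicities of the distinct eigenvalues of $\xi\in so(n)$ in the upper half-plane, and let $r_0=\dim\ker\xi$. Then
\[
n=r_0+2(r_1+\dots+r_\rho),\qquad \fg_\xi=so(r_0)\oplus u(r_1)\oplus\dots\oplus u(r_\rho).
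\]

\begin{cor}\label{cor:grass}
Put $m_0=\min(k,[r_0/2])$ and $m_i=\min(2k,r_i)$ for $i=1,\dots,\rho$. Then
\[
\delta=k(n-k)-m_0(r_0-m_0-1)-\frac12\sum_{i=1}^\rho m_i(2r_i-m_i-1).
\]
\end{cor}

\begin{proof}
The image of $\Phi$ is $\Ad_G\fm$. It consists of all skew-symmetric matrices of rank at most $2k$, that is, of all sums $x_1\wedge y_1+\dots+x_k\wedge y_k$.

The projection of such a sum to $so(r_0)$ is an arbitrary skew-symmetric matrix of rank at most $2m_0$. The smallest possible centralizer is $\R^{m_0}\oplus so(r_0-2m_0)$, so the maximal orbit dimension is $2m_0(r_0-m_0-1)$.

The projection of $x\wedge y$ to $u(r_i)$ is a fixed non-zero multiple of $z\otimes\bar w-w\otimes\bar z$, where $z,w\in\CC^{r_i}$ are the components of $x$ and $y$. So the projection of $\Phi$ is $\sqrt{-1}$ times an arbitrary Hermitian matrix with at most $k$ positive and at most $k$ negative eigenvalues. The smallest possible centralizer is $\R^{m_i}\oplus u(r_i-m_i)$, so the maximal orbit dimension is $m_i(2r_i-m_i-1)$.

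By analyticity each maximum is attained on an open dense subset of $T^*Q$. Hence $d_1$ is their sum, and Theorem \ref{th:nc} applies with $d_2=0$.
\end{proof}

For $k=1$ the Grassmannian is the sphere $S^{n-1}$, and the formula becomes
\[
\delta=\sum_{i=1}^\rho\min(r_i+1,3)+\min(r_0,2)-1 .
\]
These are the dimensions obtained in \cite{DGJ}, for both even and odd $n$.

\end{document}
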